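\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Main Theorem A}
\newtheorem*{thmB}{Main Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\SUB}{\mathcal{SUB}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\overline{\langle #1\rangle}}

\title[Approximation by $\Z$ and $\R$: a short proof]
{A short proof of the classification of locally compact groups
approximable by $\Z$ or $\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a locally compact group $G$, write $G_0$ for the identity component
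and $\comp(G)$ for the set of elements that lie in compact subgroups.
Hamrouni and Hofmann proved that $G$ is a Chabauty limit of its discrete
infinite cyclic subgroups in exactly two cases: $G$ is a nonzero
subgroup of the discrete group $\Q$, or $G$ is abelian,
$G\cong\R\times\comp(G)$, and $G/G_0$ is inductively monothetic. They
also proved that $G$ is a limit of subgroups isomorphic to $\R$ exactly
when $G\cong\R\times C$ with $C$ compact, connected and abelian. We give
a short proof of both theorems. Necessity follows from four observations
on the open sets that a cyclic group can meet. Sufficiency follows, for
$\Z$ and $\R$ at once, from one elementary recurrence lemma.
\end{abstract}

\maketitle

\section{Preface}

A cyclic group with a very small generator is hard to tell apart from
the real line. Hamrouni and Hofmann \cite{HH} asked which other locally
compact groups can be imitated in this way by copies of $\Z$, or by
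copies of $\R$. Their answers are recalled in the Abstract.

Their proof shows that the class of approximable groups is closed under
five operations. With the help of the classification of inductively
monothetic groups and of approximation by Lie groups, the construction
of approximating subgroups is reduced to two universal cases, the
products of $\R$ with the Bohr compactifications of $\Z$ and of $\R$.
These are settled in the character group, by the theorem that passing to
annihilators is a homeomorphism of Chabauty spaces
\cite[Theorem 1.1]{Cor}. We know of no other proof in the literature.

The proof below needs none of these reductions and none of these tools.
A subgroup is close to the whole group when it meets finitely many
prescribed open sets, and we work with these sets directly. To restrict
the structure of the group, we choose them well. To construct a subgroup
that meets them, we use the fact that a motion in a compact group comes
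back close to each of its positions at bounded intervals of time. A
second motion can therefore be added to it, so slowly that it hardly
advances between two returns, and the sum comes close to every
combination of positions of the two. Finitely many such additions give
the required subgroup.

Our prerequisites are the three textbook facts in
Subsection~\ref{ss:background}. No result of \cite{HH} is used. The
steps that have a counterpart there are pointed out as they occur.

\section{Preliminaries}

\subsection{Basic concepts and definitions}

Topological groups are Hausdorff, morphisms are continuous
homomorphisms, and $\cong$ denotes isomorphism of topological groups.
Abelian groups are written additively. The terminology is that of
\cite{HH}. A subgroup is \emph{integral} if it is $\cong\Z$ and
\emph{real} if it is $\cong\R$. Such subgroups are locally compact, hence
closed. A locally compact group $P$ is \emph{periodic} if it is totally
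disconnected and $P=\comp(P)$. It is \emph{inductively monothetic} if,
whenever $F\subseteq P$ is finite, $\gen F=\gen g$ for some $g\in P$.

Let $G$ be locally compact. The \emph{Chabauty topology} on the set
$\SUB(G)$ of its closed subgroups is generated by the sets
$\{L: L\cap K=\emptyset\}$, with $K$ compact, and
$\{L: L\cap U\ne\emptyset\}$, with $U$ open.

\begin{defn}
We call $G$ \emph{integrally approximable} if the point $G$ of $\SUB(G)$
lies in the closure of the set of integral subgroups, and
\emph{numerally approximable} if it lies in the closure of the set of
real subgroups.
\end{defn}

Since $G$ meets every nonempty subset of itself, only the generating
sets of the second kind matter at the point $G$. The definition
therefore reads as follows.

\begin{lem}\label{l:criterion}
A locally compact group is integrally (respectively, numerally)
approximable if and only if any finitely many nonempty open subsets
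$U_1,\dots,U_k$ are all met by one integral (respectively, real)
subgroup. \qed
\end{lem}

\begin{rem}
In \cite{HH} the basic neighborhoods of $G$ are the sets
$\{L: K\subseteq WL\}$, with $K$ compact and $W$ an identity
neighborhood. They define the same filter. In one direction, $x\in WL$
means that $L$ meets $W^{-1}x$. In the other, take an open identity
neighborhood $V$ with $VV^{-1}\subseteq W$ and cover $K$ by
$Vx_1,\dots,Vx_k$. Then $K\subseteq WL$ for every $L$ that meets all the
$Vx_j$.
\end{rem}

\begin{example}\label{e:R}
Any finitely many nonempty open subsets of $\R$ are met by $\eps\Z$ once
$\eps>0$ is small enough. So $\R$ is integrally approximable.
\end{example}

\subsection{Background on locally compact groups}\label{ss:background}

We use the following classical facts.

\begin{enumerate}
\item[(F1)] Every locally compact abelian group is $\cong\R^n\times H$,
where $n\ge0$ and $H$ has a compact open subgroup \cite[24.30]{HR}.
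\item[(F2)] If $G$ is locally compact, then $G/G_0$ is totally
disconnected, and its open subgroups form a basis of identity
neighborhoods (van Dantzig; see \cite[7.3, 7.7]{HR}).
\item[(F3)] If $C$ is a compact connected abelian group, then the images
of the morphisms $\R\to C$ generate a dense subgroup \cite[25.20]{HR}.
\end{enumerate}

For convenience we recall why (F3) holds. Otherwise some character
$\chi\ne0$ vanishes on all these images. As $\widehat C$ is torsion-free
and $\R$ is divisible, some homomorphism $\widehat C\to\R$ sends $\chi$
to $1$. Its dual $f\colon\R\to C$ satisfies $\chi(f(t))=t+\Z$, a
contradiction.

\begin{rem}\label{r:component}
If $H$ is locally compact abelian and $H=\comp(H)$, then $H_0$ is
compact. Indeed, $H$ has no factor $\R$, so by (F1) it has a compact open
subgroup, and this subgroup contains $H_0$.
\end{rem}

\section{The case of discrete groups}

This case is elementary, and we argue essentially as in
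\cite[Theorem 4.4]{HH}.

\begin{thm}\label{t:discrete}
The integrally approximable discrete groups are, up to isomorphism, the
nonzero subgroups of $\Q$.
\end{thm}

\begin{proof}
For discrete $G$, Lemma~\ref{l:criterion} asks that every finite subset
lie in an infinite cyclic subgroup. Nonzero subgroups of $\Q$ have this
property, as one sees by taking a common denominator. Conversely, a group
$G$ with this property is nonzero, abelian and torsion-free, and any two
of its elements are linearly dependent over $\Z$. So it embeds in
$G\otimes\Q$, a rational vector space of dimension one.
\end{proof}

\section{Necessary conditions}

Each assertion of the next lemma comes from one choice of open sets in
Lemma~\ref{l:criterion}. For (a), (b) and (d), compare Corollary 5.2,
Example 2.5 and Lemma 2.9 of \cite{HH}.

\begin{lem}\label{l:four}
Let $G$ be integrally approximable. Then:
\begin{enumerate}
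\item[(a)] $G$ is abelian.
\item[(b)] There is no surjective morphism $G\to\R^2$.
\item[(c)] If $M$ is an open subgroup, then every finitely generated
subgroup of $G/M$ is cyclic.
\item[(d)] If $M$ is a nonzero open subgroup, then $G/M$ is a torsion
group.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Two noncommuting elements would have open neighborhoods $U_1,U_2$
such that no element of $U_1$ commutes with an element of $U_2$. No
cyclic group meets both.

(b) Choose nonempty open sets $V_1,V_2\subseteq\R^2$ with
$\det(v_1,v_2)\ne0$ for all $v_1\in V_1$ and $v_2\in V_2$. Their
preimages under a surjective morphism would be nonempty and open, and no
cyclic group meets both.

(c) Cosets of $M$ are open, so any finitely many of them are met by one
cyclic subgroup. Its image in $G/M$ is a cyclic group containing them.

(d) A coset $x+M$ is open and has at least two points, so it contains two
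disjoint nonempty open sets. Some cyclic group $\Z g$ meets both. Thus
$mg,ng\in x+M$ for some integers $m\ne n$. Then $(m-n)g\in M$, and so
$(m-n)x\in(m-n)mg+M=M$.
\end{proof}

\begin{thm}\label{t:necessary}
If $G$ is integrally approximable and not discrete, then $G$ is abelian,
$G\cong\R\times\comp(G)$, and $G/G_0\cong\comp(G)/\comp(G)_0$ is periodic
and inductively monothetic.
\end{thm}

\begin{proof}
By Lemma~\ref{l:four}(a) and (F1) we may write $G=\R^n\times H$, where
$H$ is abelian with a compact open subgroup $C$. The open subgroup
$\R^n\times C$ is nonzero because $G$ is not discrete. By
Lemma~\ref{l:four}(d), $H/C$ is a torsion group. So for each $h\in H$ the
subgroup $\Z h+C$ is a finite union of cosets of $C$, hence compact. Thus
$\comp(G)=\{0\}\times H$. Since $G$ has an integral subgroup,
$G\ne\comp(G)$, and so $n\ge1$. Lemma~\ref{l:four}(b) now gives $n=1$.
As $G_0=\R\times H_0$, the group $P=G/G_0\cong H/H_0$ is periodic.

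It remains to apply the usual compactness argument for procyclic groups.
Let $F\subseteq P$ be finite. The group $L=\gen F$ is compact, since it
lies in a sum of finitely many compact subgroups. For an open subgroup
$N$ of $P$ put
\[
X_N=\{g\in L: F\subseteq\Z g+N\}.
\]
By Lemma~\ref{l:four}(c), the image of $\langle F\rangle$ in $P/N$ is
cyclic, so $X_N\ne\emptyset$. Whether $g\in L$ belongs to $X_N$ depends
only on $g+N$, so $X_N$ is closed. Also
$X_{N\cap N'}\subseteq X_N\cap X_{N'}$. By compactness some $g$ lies in
every $X_N$. Then (F2) gives $F\subseteq\bigcap_N(\Z g+N)=\gen g$, whence
$L=\gen g$.
\end{proof}

\section{Sufficient conditions}

Throughout this section $A$ stands for either $\Z$ or $\R$.

\subsection{The Key Lemma}

The recurrence used here is classical. It is the relative density of
almost periods in Bohr's theory of almost periodic functions.

\begin{lem}[Key Lemma]\label{l:key}
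Let $G$ be an abelian topological group, $\phi\colon A\to G$ a morphism
with relatively compact image, and $f\colon\R\to G$ any morphism. Define
morphisms $\phi_\eps\colon A\to G$ by
\[
\phi_\eps(a)=\phi(a)+f(\eps a).
\]
If an open set $U$ meets $\phi(A)+f(\R)$, then it meets $\phi_\eps(A)$
for all sufficiently small $\eps>0$.
\end{lem}

\begin{proof}
Let $\phi(a_0)+f(t_0)\in U$. Choose an open zero neighborhood $V$ and a
number $\delta>0$ such that
\begin{equation}\label{eq:box}
\phi(a_0)+V+f(t)\subseteq U\qquad\text{whenever }|t-t_0|<\delta.
\end{equation}
The compact set $\overline{\phi(A)}$ is contained in $\phi(A)+V$, hence
in $\phi(F)+V$ for some finite $F\subseteq A$. This means
$A=F+\phi^{-1}(V)$. Consequently there is a constant $d$ such that every
real number is within distance $d$ of a point of $a_0+\phi^{-1}(V)$.

Suppose $\eps d<\delta$, and choose $a\in a_0+\phi^{-1}(V)$ with
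$|a-t_0/\eps|\le d$. Then $\phi(a)\in\phi(a_0)+V$ and
$|\eps a-t_0|<\delta$. By \eqref{eq:box}, $\phi_\eps(a)\in U$.
\end{proof}

\subsection{Sufficiency}

Repeated use of the Key Lemma absorbs the whole identity component. The
subgroup produced in the last step is a graph, of the kind that Hamrouni
and Hofmann use for the two Bohr compactifications
\cite[Lemmas 6.5 and 7.7]{HH}.

\begin{prop}\label{p:absorb}
Let $G=\R\times H$, where $H$ is a locally compact abelian group with
$H_0$ compact, and regard $H$ as a subgroup of $G$. Let
$\phi\colon A\to H$ be a morphism with relatively compact image. If the
open sets $U_1,\dots,U_k\subseteq G$ all meet $\phi(A)+G_0$, then they
all meet one subgroup $\cong A$.
\end{prop}

\begin{proof}
Call a subgroup \emph{good} if it meets every $U_j$. Put
$E=\R\times\{0\}$, so that $G_0=H_0+E$. By (F3), the subgroup generated
by $\phi(A)$, $E$ and the images of all morphisms $\R\to H_0$ is dense in
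$\phi(A)+G_0$, so it is good. Only $k$ of its elements are needed to
witness this. Hence there are morphisms $f_1,\dots,f_r\colon\R\to H_0$
such that
\begin{equation}\label{eq:good}
\phi(A)+f_1(\R)+\dots+f_r(\R)+E\quad\text{is good.}
\end{equation}

Suppose $r\ge1$, and put $B=f_2(\R)+\dots+f_r(\R)+E$. Each of the open
sets $U_j+B$ meets $\phi(A)+f_1(\R)$. By the Key Lemma with $f=f_1$, they
all meet $\phi_\eps(A)$ when $\eps$ is small. In other words,
$\phi_\eps(A)+B$ is good. The image of $\phi_\eps$ lies in the compact
subset $\overline{\phi(A)}+H_0$ of $H$. So we may replace $\phi$ by
$\phi_\eps$ and delete $f_1$ from \eqref{eq:good}.

After $r$ such steps we have a morphism $\phi\colon A\to H$ with
relatively compact image for which $\phi(A)+E$ is good. Apply the Key
Lemma once more, with $f(t)=(t,0)$. For small $\eps>0$ it shows that
\[
S=\{(\eps a,\phi(a)): a\in A\}
\]
is good. Finally $S\cong A$, because $a\mapsto(\eps a,\phi(a))$ has the
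continuous inverse $(t,h)\mapsto t/\eps$.
\end{proof}

\begin{thm}\label{t:sufficient}
Let $H$ be a locally compact abelian group such that $H=\comp(H)$ and
$H/H_0$ is inductively monothetic. Then $G=\R\times H$ is integrally
approximable.
\end{thm}

\begin{proof}
Let $U_1,\dots,U_k$ be nonempty open subsets of $G$, and pick
$x_j\in U_j$. Since $G/G_0\cong H/H_0$ is inductively monothetic, there
is a $g\in H$ such that all the cosets $x_j+G_0$ lie in the closure of
the cyclic group generated by $g+G_0$. The image of $U_j$ in $G/G_0$ is
open, so it meets this cyclic group. Thus every $U_j$ meets $\Z g+G_0$.

Now $\Z g$ is relatively compact because $g\in\comp(H)$, and $H_0$ is
compact by Remark~\ref{r:component}. Proposition~\ref{p:absorb}, with
$A=\Z$ and $\phi(m)=mg$, gives an integral subgroup meeting every $U_j$.
\end{proof}

Theorems \ref{t:discrete}, \ref{t:necessary} and \ref{t:sufficient}, the
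last with $H=\comp(G)$, together prove the first theorem of \cite{HH}.

\begin{thmA}[Hamrouni--Hofmann]
For a locally compact group $G$ to be integrally approximable, it is
necessary and sufficient that one of the following hold:
\begin{enumerate}
\item[(1)] $G$ is discrete and isomorphic to a nonzero subgroup of $\Q$.
\item[(2)] $G$ is abelian, $G\cong\R\times\comp(G)$, and the group
\[
G/G_0\cong\comp(G)/\comp(G)_0
\]
is periodic and inductively monothetic.
\end{enumerate}
\end{thmA}

\section{Complement: approximation by real subgroups}

The second theorem of \cite{HH} needs no further construction.

\begin{thmB}[Hamrouni--Hofmann]
The numerally approximable locally compact groups are, up to isomorphism,
the products $\R\times C$ in which $C$ is a compact connected abelian
group.
\end{thmB}

\begin{proof}
Let $G=\R\times C$ be such a product. Then $G=G_0$, and
Proposition~\ref{p:absorb}, with $A=\R$ and $\phi=0$, shows that $G$ is
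numerally approximable.

Conversely, let $G$ be numerally approximable. Every nonempty open set
meets a real subgroup, and hence meets the closed subgroup $G_0$. So $G$
is connected. If a real subgroup meets the open sets $U_1,\dots,U_k$,
then by Example~\ref{e:R} so does one of its integral subgroups. Thus $G$
is integrally approximable, and it is not discrete, since it contains a
real subgroup. By Theorem~\ref{t:necessary}, $G\cong\R\times C$ with $C$
abelian and $C=\comp(C)$. As $G$ is connected, so is $C$, and
Remark~\ref{r:component} shows that $C$ is compact.
\end{proof}

\end{document}
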